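\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\im{{\rm Im}\,}

\begin{document}
\begin{center}
{\large\bf Extra generations, a sum rule for the like-sign dimuon\\ charge asymmetry, and the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive an exact sum rule for the like-sign dimuon asymmetry, valid for arbitrary new physics in $B$ mixing and decay. Its oscillation-induced part is the semileptonic asymmetry with each decay channel reweighted by its muon yield. There is no independent term in $\Delta\Gamma_d$. For any number of extra quark generations, of any mass, we minimise the result analytically over the tree-level weak phase. With published inputs, $A_{\rm osc}\ge-(4.5\pm1.6)\times10^{-4}$, an eighth of the D0 value. The Standard Model interference term turns out to be nearly four times smaller than first estimated. We also give the optimal bound that follows from decay rates and semileptonic asymmetries alone, and the LHC signals that a real anomaly would imply.
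\end{abstract}

\section{Introduction}

The Kobayashi--Maskawa phase describes the CP violation established in the laboratory, but it does not account for the baryon asymmetry of the universe. Hints of a further phase have therefore been examined closely. One of the most persistent is the asymmetry between $\mu^+\mu^+$ and $\mu^-\mu^-$ pairs in $p\bar p$ collisions, reported by the D0 Collaboration in 2010~\cite{D0a}. For muons from heavy flavours and other short-lived sources, $9~{\rm fb}^{-1}$ of data give~\cite{D0b,BH}
\beq
A\equiv\frac{N^{++}-N^{--}}{N^{++}+N^{--}}=-(3.83\pm0.92\pm1.02)\times10^{-3}.
\label{data}
\eeq
The final analysis~\cite{D0c} finds $-(2.35\pm0.64\pm0.55)\times10^{-3}$ before correcting for dilution by background muons, and an overall deviation of $3.6\sigma$ from the Standard Model (SM).

Choudhury and Ghosh~\cite{CG} proposed that a fourth generation with $m_{t'}\simeq300$--$500$~GeV explains the effect through the semileptonic asymmetry $a^s_{sl}$. Higgs data have since excluded the minimal perturbative model~\cite{Eberhardt}. Versions with more scalars~\cite{Das} or much heavier quarks~\cite{Li} are still discussed, as are vector-like quarks. Global fits show that new physics in the mass matrix, with or without three-generation unitarity, cannot make $a^{d,s}_{sl}$ large enough~\cite{CKMf,Botella}. Botella et al.~\cite{Botella} found that their weighted average can reach about $-2.5\times10^{-3}$ at $3\sigma$. More recently Mir\'o, Escudero and Nebot~\cite{Miro} found room for $|a^d_{sl}|\sim10^{-3}$ and $|a^s_{sl}|\sim10^{-4}$.

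These fits do not settle the matter, because $A$ is not a combination of $a^d_{sl}$ and $a^s_{sl}$ alone. Borissov and Hoeneisen~\cite{BH} found a second contribution, from the interference of decays with and without mixing. They estimated it to be the larger one in the SM, and proportional to the width difference $\Delta\Gamma_d$. On this basis the anomaly would correspond to $\Delta\Gamma_d/\Gamma_d=(2.63\pm0.66)\%$~\cite{D0c}. Bobeth et al.~\cite{Bobeth} then showed that $\Delta\Gamma_d$ could be enhanced severalfold by new decay operators, and pointed to CKM non-unitarity as another source. This left a second route open to a fourth generation.

Nierste observed that the interference term involves only the charmed parts of the decay matrix~\cite{Nierste} (see Ref.~\cite{Tet}). The correction adopted on that basis roughly halves the SM estimate, but keeps the term proportional to $\Delta\Gamma_d$~\cite{Jubb}. His observation, and the inclusive asymmetries sorted by charm content of Beneke, Buchalla and Dunietz~\cite{BBD}, are the closest precursors of this work. We know of no exact treatment of both contributions beyond the SM, and of no bound on their sum in models with extra quarks.

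Section 2 derives such an exact formula and shows that $\Delta\Gamma_d$ offers no separate route to the anomaly. Section 3 bounds the sum of the two contributions for any number of generations. Section 4 removes the assumptions on the decay amplitudes and discusses what the LHC should see if the anomaly is real. Section 5 is a summary.

\section{$B_q$--$\bar B_q$ mixing}

We assume CPT invariance and the usual two-state evolution with $H=M-i\Gamma/2$. As in the D0 analyses, production is CP symmetric, the two $b$ hadrons evolve and decay independently, and detector asymmetries have been subtracted. We consider the sample integrated over impact parameter, and take its acceptance to be independent of the decay time.

Let state 1 be $B_q$ and state 2 be $\bar B_q$, with $q=d,s$. We use units in which $\Gamma_{11}=\Gamma_{22}=1$, and write $\Gamma=\sum_f\Gamma^f$ with $\Gamma^f_{ij}={\cal A}^*_{i\to f}{\cal A}_{j\to f}$. Define
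\beq
a^f_q=\im\frac{\Gamma^f_{12}}{M_{12}},\qquad a_q=\sum_f a^f_q .
\eeq
Up to a relative correction of order $|\Gamma_{12}/M_{12}|^2$, $a_q$ is $a^q_{sl}$. Let $n_f^\pm$ be the mean number of accepted $\mu^\pm$ that the final state $f$ eventually yields, and put $n_f=n_f^++n_f^-$. The number and the net charge of the muons are counted by the Hermitian matrices
\beq
W=\sum_f n_f\,\Gamma^f,\qquad Z=\sum_f(n_f^+-n_f^-)\,\Gamma^f .
\eeq
We expand any such matrix as $X=X_0+\vec X\cdot\vec\sigma$, so that $X_{12}=X_1-iX_2$.

Choose phases such that $M_{12}=x/2>0$, and set
\beq
\Gamma_{12}=-y+i\epsilon,\quad u=\frac1{1+x^2},\quad h=\frac{ux^2}{2},\quad D=1-y^2-u\epsilon^2 .
\eeq
Then $ux\epsilon=ha_q$, and to excellent accuracy $x=\Delta M_q/\Gamma_q$ and $y=\Delta\Gamma_q/2\Gamma_q$. The density matrix obeys $\dot\rho=-i[M,\rho]-\frac12\{\Gamma,\rho\}$. It starts from $\rho(0)=\frac12(1+s\sigma_3)$, with $s=+1$ for $B_q$ and $s=-1$ for $\bar B_q$. Writing $\int_0^\infty\rho\,dt=\frac12(R_0+\vec R\cdot\vec\sigma)$ and integrating the equation of motion gives
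\beq
R_0-yR_1-\epsilon R_2=1,\quad R_1=yR_0,\quad R_2+xR_3=\epsilon R_0,\quad R_3-xR_2=s .
\eeq
The solution is
\beq
R_0=\frac{1-sux\epsilon}{D},\qquad R_2=u(\epsilon R_0-sx),\qquad R_3=u(s+x\epsilon R_0).
\eeq
The time-integrated yield of $X$ is therefore $X_0R_0+\vec X\cdot\vec R=\bar X+s\,\Delta X$, where
\begin{align}
\bar X&=\frac{X_0+yX_1+u\epsilon X_2+ha_qX_3}{D},\label{even}\\
\Delta X&=uX_3+h\,\im\frac{X_{12}-\bar X\,\Gamma_{12}}{M_{12}} .\label{odd}
\end{align}
As a check, $X=\Gamma$ gives $\bar X=1$ and $\Delta X=0$, so every meson decays exactly once. Hadrons that do not oscillate have $\bar X=X_0$ and $\Delta X=X_3$.

Now average over the $b$-hadron species $j$, with production fractions $f_j$:
\beq
T=\sum_jf_j\bar W_j,\quad \delta T=\sum_jf_j\Delta W_j,\quad
Q=\sum_jf_j\Delta Z_j,\quad \delta Q=\sum_jf_j\bar Z_j .
\eeq
Other charge-symmetric muon sources in the event just add to $T$. An initial $\bar b$ yields $\frac12[T+\delta T\pm(\delta Q+Q)]$ muons of charge $\pm$, and an initial $b$ yields $\frac12[T-\delta T\pm(\delta Q-Q)]$. Their product is $N^{\pm\pm}\propto\frac14[(T\pm\delta Q)^2-(Q\pm\delta T)^2]$, so that
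\beq
A=\frac{T\,\delta Q-Q\,\delta T}{\cal N},\qquad
{\cal N}=\tfrac12\left(T^2-Q^2+\delta Q^2-\delta T^2\right).
\label{ATQ}
\eeq
Inserting Eqs.~(\ref{even}) and (\ref{odd}), we obtain $A=A_{\rm osc}+A_{\rm rest}$, with the sum rule
\beq
\boxed{\;A_{\rm osc}=\sum_{q=d,s}K_q\,\tilde a_q,\qquad
\tilde a_q=\sum_f\Big(1-\frac{n_f}{n_*}\Big)\,a^f_q\;}
\label{rule}
\eeq
For each $q$, the constants are the CP-even quantities
\beq
n_*=\bar W+\frac{TZ_3}{QD},\qquad K_q=\frac{f_q\,h\,Q\,n_*}{\cal N},
\label{consts}
\eeq
and the remainder is
\beq
A_{\rm rest}=\frac1{\cal N}\sum_jf_j\left[\frac TD\,(Z_0+yZ_1+u\epsilon Z_2)-Q\,uW_3\right]_j .
\label{rest}
\eeq
No expansion has been made, and nothing has been assumed about the origin of $M_{12}$ or of the decay amplitudes. The ``1'' in Eq.~(\ref{rule}) is the familiar term in $a^q_{sl}$, and the term in $n_f$ is the interference.

\begin{table}[t]
\begin{center}
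\begin{tabular}{lccl}
\hline
parameter & $q=d$ & $q=s$ & taken from\\
\hline
$C_q$ & $0.594\pm0.022$ & $0.406\pm0.022$ & \cite{BH}\\
$n_{cc}$ & $0.59\pm0.15$ & $0.40\pm0.09$ & \cite{BH}\\
$x$ & $0.77$ & $27$ & \cite{PDG}\\
$10^4\,a^q_{sl}$ (measured) & $-21\pm17$ & $-6\pm28$ & \cite{Miro}\\
$\sin\phi$ & $0.708\pm0.011$ & $-0.040\pm0.016$ & \cite{Miro}\\
$r$ & $0.41\pm0.03$ & $0.021\pm0.002$ & \cite{PDG}\\
$10^3\,g$ & $6.3\pm1.3$ & $4.8\pm1.0$ & \cite{Bobeth}, Eqs.~(3.3), (3.4)\\
$k_1$ & $1.12\pm0.03$ & $1.13\pm0.03$ & \cite{Miro}, Eqs.~(29)--(38)\\
$k_2$ & $1.23\pm0.05$ & $1.24\pm0.05$ & \cite{Miro}, Eqs.~(29)--(38)\\
\hline
\end{tabular}
\caption{Inputs. The last five are defined in Section 3. The values of $r$ use directly measured CKM moduli and do not assume unitarity.}
\label{inputs}
\end{center}
\end{table}

To evaluate the constants we use the composition of the sample behind Eq.~(\ref{data}), given in Table I of Ref.~\cite{BH}. Relative to direct $b\to\mu$ decays, the weights are $w_2=0.096$ for sequential decays, $w_3=0.064$ for $b\to c\bar cq$, $w_4=0.021$ for meson decays to $\mu^+\mu^-$, and $w_5=0.013$ for associated charm. The mean mixing probability is $\chi_0=0.126$, and $f_qh=\chi_0C_q$ with $C_q$ in Table~\ref{inputs}. Using the same weights for all species, we have
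\[
Z_3=1-w_2=0.904,\qquad \bar W=1+w_2+w_3+w_4=1.181,
\]
\[
T=\bar W+w_5=1.194,\qquad Q=(1-2\chi_0)Z_3=0.676,\qquad {\cal N}=0.484 .
\]
With $D\simeq1$ this gives
\beq
n_*=2.78,\qquad K_d=0.290,\qquad K_s=0.198 .
\eeq
If $w_3+w_4$ is left out of $\bar W$, the sum $K_d+K_s$ becomes $0.474$, which is the coefficient $C_b$ used by D0.

For numerical values of $n_f$ we use \emph{charm counting}. Hadronic states common to $B_q$ and $\bar B_q$ are assigned $n_f=n_{cc}$, $n_{cc}/2$ or $0$ according to whether they contain two, one or no charm quarks or antiquarks. Following Ref.~\cite{BH}, $n_{cc}=w_3/(0.162\pm0.032)$, where the denominator is the $b\to c\bar cX$ branching fraction. For $B_d$ this is multiplied by $1.5\pm0.2$ to allow for the excess of $D^\pm$. Then $\eta\equiv n_{cc}/n_*$ is $0.21\pm0.06$ for $B_d$ and $0.14\pm0.03$ for $B_s$.

Our bounds will concern $A_{\rm osc}$, which contains both mechanisms described in the Introduction. In the remainder, $Z_0$ and $W_3$ require direct CP violation, a separate possibility studied in Ref.~\cite{DGK}. The element $Z_{12}$ vanishes under charm counting, since CPT equates the sums of $\Gamma^f_{12}$ over the states of charm $+1$ and $-1$. With standard decay operators and charm counting, only $W_3=n_{cc}\,\delta{\cal B}$ survives. Here $\delta{\cal B}$ is half the difference between the $\bar b$ and $b$ branching fractions to $c\bar cX$, and CPT makes it opposite to the charmless one. Hence $|A_{\rm rest}|\lesssim0.8\,|\delta{\cal B}|$. The predicted charmless asymmetries are $1$--$2\%$ on branching fractions of order $1\%$~\cite{LNO}, so we estimate $A_{\rm rest}$ to be of order $10^{-4}$ or less.

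The sum rule has two immediate consequences. First, \emph{the width difference is not an independent source of $A_{\rm osc}$}. It enters only through the constants (\ref{consts}), at second order in the off-diagonal decay elements. Adding to $\Gamma^f_{12}$ a term in phase with $M_{12}$ changes $\Delta\Gamma_q$ and leaves every $a^f_q$ unchanged.

Second, \emph{interference screens a new source of CP violation in $\Gamma_{12}$}. If new physics shifts $a^f_q$ only in channels with a common yield $n$, then
\beq
\delta A_{\rm osc}=K_q\,(1-n/n_*)\,\delta a_q .
\label{screen}
\eeq
More generally, if the shifts have a common sign and $0\le n_f\le n_*$, then $\delta\tilde a_q$ lies between $0$ and $\delta a_q$. For the $c\bar c$, $c\bar u$ and $u\bar u$ operators of Ref.~\cite{Bobeth}, taken one at a time, the factor $1-n/n_*$ is $0.79$, $0.89$ and $1$. For the $\tau^+\tau^-$ operators its modulus is below one. Indeed, even the acceptance of direct muons would give only $n=2\times0.174/0.107<2n_*$, from the muonic branching fractions of $\tau$ and $b$.

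None of these operators can therefore shift $A_{\rm osc}$ by more than its effect on $a^d_{sl}$ already implies, however much it raises $\Delta\Gamma_d$. For example, suppose that $\Delta\Gamma_d/\Gamma_d=2.63\%$ came entirely from $c\bar c$ states with the standard phase $2\beta$. Then $a_d=(\Delta\Gamma_d/\Delta M_d)\tan2\beta=+3.4\%$ and $A_{\rm osc}=+0.8\%$, which has the wrong sign.

\section{Extra generations}

Now add any number of heavy quarks. We assume, as do Refs.~\cite{CG,Botella}, that their loops are negligible in the decays that build $\Gamma_{12}$ and in those used to measure the mixing phases. We leave $M_{12}$ arbitrary and impose no unitarity relation. With $\lambda_p=V_{pb}V^*_{pq}$,
\beq
\Gamma_{12}=-\Gamma^{cc}\left(\lambda_c^2+2k_1\lambda_c\lambda_u+k_2\lambda_u^2\right),
\eeq
where $\Gamma^{cc}$, $k_1$ and $k_2$ are known from the heavy quark expansion. The weighted sum in Eq.~(\ref{rule}) has the same three CKM structures, and we write it as
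\beq
\sum_f\Big(1-\frac{n_f}{n_*}\Big)\Gamma^f_{12}
=-\Gamma^{cc}\left[(1-\eta_2)\lambda_c^2+2(1-\eta_1)k_1\lambda_c\lambda_u+(1-\eta_0)k_2\lambda_u^2\right].
\label{weighted}
\eeq
The $\eta_i$ are real. To see this, let $O,O'$ be any two of the decay operators. CP invariance of the strong interaction makes $\langle B|O|f\rangle\langle f|O'|\bar B\rangle$ the complex conjugate of $\langle B|O'|\bar f\rangle\langle\bar f|O|\bar B\rangle$. The two terms carry the same CKM factor, and $n_{\bar f}=n_f$ when CP violation in charm decay is neglected. Charm counting is needed only for the values $(\eta_2,\eta_1,\eta_0)=(\eta,\eta/2,0)$.

As was done for $a^q_{sl}$ in Ref.~\cite{Botella}, we trade $M_{12}$ for its measured modulus and phase. Define
\beq
g=\frac{2|\lambda_c|^2\,\Gamma^{cc}}{\Delta M_q},\qquad
\phi=\arg\frac{M_{12}}{\lambda_c^2},\qquad
\frac{\lambda_u}{\lambda_c}=-re^{-i\gamma},
\eeq
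where $\phi$ is taken from $B_d\to J/\psi K_S$ or $B_s\to J/\psi\phi$. With $P=(1-\eta_1)k_1r$ and $U=(1-\eta_0)k_2r^2$, Eq.~(\ref{weighted}) gives
\beq
\tilde a_q=g\left[(1-\eta_2)\sin\phi-2P\sin(\phi+\gamma)+U\sin(\phi+2\gamma)\right].
\label{closed}
\eeq
The number, masses and couplings of the new quarks have dropped out.

Consider first three generations. For $B_d$ we have $\phi=2\beta$, and with $\gamma=66^\circ$ unitarity fixes $r=\sin\beta/\sin(\beta+\gamma)=0.383$. Setting $\eta_i=0$ gives $a_d=-5.3\times10^{-4}$, in agreement with the current prediction $-(5.1\pm0.5)\times10^{-4}$~\cite{Miro}. The interference term is
\beq
A^{\rm SM}_{\rm int}=-K_d\,\eta\,g\left[\sin\phi-k_1r\sin(\phi+\gamma)\right]=-(1.2\pm0.4)\times10^{-4}.
\label{SMint}
\eeq
The $B_s$ contribution is below $10^{-5}$, and altogether $A^{\rm SM}_{\rm osc}\simeq-2.6\times10^{-4}$.

The estimate of Ref.~\cite{BH} for Eq.~(\ref{SMint}) is $-4.5\times10^{-4}$. A factor of about two comes from the CKM structure and the singly charmed states, which is Nierste's point. The other factor of two is one of normalisation. Let ${\cal B}_f=\frac12(\Gamma^f_{11}+\Gamma^f_{22})$, and let $S_f$ be the usual mixing-induced asymmetry, so that
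\beq
{\cal B}_fS_f=-\im\Gamma^f_{12}=-\frac x2\,a^f_q .
\label{BS}
\eeq
Suppose that $c\bar c$ states saturate $\Gamma_{12}$, as assumed in Ref.~\cite{BH}. Then the sum of Eq.~(\ref{BS}) is $-|\Gamma_{12}|\sin2\beta$, while the widths of the CP-even and CP-odd mesons differ by $\Delta\Gamma_{CP}=2|\Gamma_{12}|$. The sum is thus $-\sin2\beta\,\Delta\Gamma_{CP}/2\Gamma$, half the value in Eq.~(54) of Ref.~\cite{BH}. The same factor appears in the known relation $2{\cal B}(B_s\to D_s^{(*)}\bar D_s^{(*)})\simeq\Delta\Gamma_{CP}/\Gamma$~\cite{DFN}.

We return to the general case and minimise Eq.~(\ref{closed}) over $\gamma$, so that no measurement of this phase is needed. Put
\beq
v=\begin{pmatrix}\sin(\phi+\gamma)\\ \cos(\phi+\gamma)\end{pmatrix},\qquad
N=\begin{pmatrix}\sin\phi&\cos\phi\\ \cos\phi&-\sin\phi\end{pmatrix},\qquad
e=\begin{pmatrix}1\\0\end{pmatrix}.
\eeq
Then $\sin(\phi+2\gamma)=v^TNv$ and $N^2=1$. We use the standard multiplier method for a quadratic function on a circle. For $\mu>|U|$, the matrix $L=\mu+UN$ is positive definite, with $L^{-1}=(\mu-UN)/(\mu^2-U^2)$. Set $v_0=PL^{-1}e$. Since $v^Tv=1$,
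\beq
-2P\,e^Tv+U\,v^TNv=(v-v_0)^TL\,(v-v_0)-\mu-P^2\,e^TL^{-1}e .
\eeq
The first term on the right is non-negative. For every $\gamma$ and every $\mu>|U|$ it follows that
\beq
\boxed{\;\tilde a_q\ge g\left[(1-\eta_2)\sin\phi-F\right],\qquad
F=\mu+P^2\,\frac{\mu-U\sin\phi}{\mu^2-U^2}\;}
\label{floor}
\eeq
The best choice of $\mu$ gives the exact minimum. Indeed, for $P\cos\phi\neq0$ the length $|v_0|$ falls continuously from $\infty$ to $0$ as $\mu$ rises from $|U|$. It equals one at some $\mu$, and there $v=v_0$ gives equality.

Any admissible $\mu$ gives a valid bound, and we take $\mu=P$. For $B_d$, $P=0.411$ and $U=0.207$, so that $F=0.765$, against $(1-\eta)\sin\phi=0.559$. For $B_s$, $P=0.022$ and $F=0.044$, against $(1-\eta)\sin\phi=-0.034$. We propagate the errors in Table~\ref{inputs} linearly and add them in quadrature, including $1^\circ$ on each $\phi$ for penguin pollution. The result is
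\beq
\tilde a_d\ge-(1.3\pm0.5)\times10^{-3},\qquad
\tilde a_s\ge-(0.38\pm0.12)\times10^{-3}.
\eeq
The first error is dominated by $r$ ($0.37\times10^{-3}$) and $g$ ($0.26\times10^{-3}$). Therefore
\beq
A_{\rm osc}\ \ge\ -(4.5\pm1.6)\times10^{-4}.
\label{main}
\eeq
This is $12\%$ of the central value in Eq.~(\ref{data}). At central inputs, no set of extra generations moves the prediction towards the measurement by more than $0.15$ experimental standard deviations.

In the normalisation of Ref.~\cite{Botella}, the limit is $A_{\rm osc}/(K_d+K_s)\ge-(0.9\pm0.3)\times10^{-3}$. Part of the numerical gain over that work comes from better data. Unlike the earlier fits, however, the limit includes the interference term and uses neither $\gamma$ nor any restriction on the new loop functions.

The reason for the small value is easiest to see for $k_i=1$ and $\eta_i=0$. With $\phi=2\bar\beta$, Eq.~(\ref{closed}) then factorises:
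\beq
\tilde a_d=2g\left[\cos\bar\beta-r\cos(\bar\beta+\gamma)\right]\left[\sin\bar\beta-r\sin(\bar\beta+\gamma)\right].
\eeq
This can be negative only if $r>\sin\bar\beta=0.383$, and the measured $r$ barely exceeds that value. Even a large violation of unitarity can thus produce a sizeable $\tilde a_d$ only with the sign opposite to that of the anomaly.

The conclusion does not hinge on charm counting. Let the three $\eta_i$ vary independently over $[0,1]$, which allows the doubly charmed yield to be almost five times its estimate. Keep the other inputs central, and take $\mu=k_1r=0.459$ for $B_d$. The function $F$ increases with $P$ and is convex in $U$. It is therefore at most the larger of its values at $P=0.459$ with $U=0$ or $U=0.207$, which are $0.918$ and $0.852$. Hence $\tilde a_d\ge-0.918\,g$. In the same way $\tilde a_s\ge-0.088\,g$, so that $A_{\rm osc}\ge-1.8\times10^{-3}$. This is still less than half of Eq.~(\ref{data}).

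Nor can modest heavy-quark penguins change it. A shift of $0.1$ in both mixing phases moves the limit (\ref{main}) by about $2\times10^{-4}$. New terms in channels with $n_f\le2n_*$ move $A_{\rm osc}$ by at most $\sum_qK_q\sum_f|\delta a^f_q|$. To close the gap they would need $\sum_{q,f}|\delta a^f_q|\gtrsim1.2\times10^{-2}$, about twice the entire tree-level $c\bar c$ term of the $B_d$ system.

\section{LHC signals}

If the anomaly is real and comes from oscillations, the decay amplitudes must differ greatly from those used above. We now leave them arbitrary and make no use of the heavy quark expansion. For any real $\nu$, the sum rule can be rewritten as
\beq
\tilde a_q=\Big(1-\frac\nu{n_*}\Big)a_q-\frac1{n_*}\sum_f(n_f-\nu)\,a^f_q .
\label{shift}
\eeq
As in unitarity bounds of the Bell--Steinberger type (see Ref.~\cite{FLT}), each channel obeys $|a^f_q|\le m_f\equiv(2/x)(\Gamma^f_{11}\Gamma^f_{22})^{1/2}$. Hence
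\beq
\tilde a_q\ \ge\ \max_\nu\Big[\Big(1-\frac\nu{n_*}\Big)a_q-\frac1{n_*}\sum_f|n_f-\nu|\,m_f\Big].
\label{general}
\eeq
No better bound follows from the rates and $a_q$ alone. To see this, set $a^f_q=m_f$ for $n_f>\nu$ and $a^f_q=-m_f$ for $n_f<\nu$, and let the channels with $n_f=\nu$ take intermediate values. These choices fix only phases of amplitudes. As $\nu$ increases, $\sum_fa^f_q$ sweeps the whole interval from $\sum_fm_f$ to $-\sum_fm_f$. It therefore equals the given $a_q$ at some point, and there Eq.~(\ref{general}) is saturated.

Under charm counting, the choice $\nu=n_{cc}/2$ removes the singly charmed states, whose rate is large, from Eq.~(\ref{shift}). Using Eq.~(\ref{BS}), we obtain a relation among observables:
\beq
A_{\rm osc}=0.260\,a^d_{sl}+0.184\,a^s_{sl}+0.079\,\Sigma_d+0.0010\,\Sigma_s ,
\label{test}
\eeq
\beq
\Sigma_q\equiv\sum_{f\in c\bar c}{\cal B}_fS_f-\sum_{f\ {\rm charmless}}{\cal B}_fS_f .
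\eeq
The coefficients are $K_q(1-\eta/2)$ and $K_q\eta/x$. The measured semileptonic asymmetries contribute $(-7\pm7)\times10^{-4}$. The last term is at most $3\times10^{-4}$ in size if the two classes make up at most $30\%$ of $B_s$ decays. The central values then require
\beq
\Sigma_d\lesssim-3.6\% ,
\eeq
whereas the inputs of Section 3 give $\Sigma_d\simeq-0.17\%$ in the SM.

Now $|\Sigma_d|$ cannot exceed the combined branching fraction into flavour-neutral states of the two classes, which is about $2\%$ in the SM~\cite{Krinner}. With standard rates, even maximal CP violation in every channel would thus fall short of the central value. The requirement on $\Sigma_d$ has an uncertainty of about two percentage points, mostly from Eq.~(\ref{data}), so this is not a statistical exclusion. It does identify the measurement to make, namely tagged asymmetries in doubly charmed and charmless $B_d$ decays, including multibody modes. A better measurement of $\Delta\Gamma_d$ would not by itself test the anomaly.

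There is also an inclusive test. In $t\bar t$ events the initial flavour of a $b$ jet is tagged by the lepton from the top decay~\cite{Gedalia}, so $\delta T$ and $\delta Q$ can be measured separately. If $\delta Q$ is small, Eqs.~(\ref{data}) and (\ref{ATQ}) require $\delta T/T\simeq+2.3\times10^{-3}$ for an acceptance like that of D0. The SM value is about $1\times10^{-4}$. In other words, $\bar b$ jets would have to contain about half a per cent more muons than $b$ jets, counted without regard to charge.

\section{Summary}

The oscillation-induced dimuon asymmetry obeys the exact sum rule (\ref{rule}), in which each channel's share of $\im(\Gamma_{12}/M_{12})$ carries the weight $1-n_f/n_*$. It contains no independent term in $\Delta\Gamma_d$. For a single new class of decays, interference reduces the effect that the semileptonic asymmetry alone would give. In the SM the interference term is about $-1.2\times10^{-4}$, roughly half of the estimate that results from the correction used so far.

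For any number of extra generations the asymmetry satisfies Eq.~(\ref{floor}). With present inputs this confines it to about an eighth of the D0 value. Neither the mechanism of Ref.~\cite{CG} nor the later route through CKM non-unitarity and $\Delta\Gamma_d$ can therefore account for the measured central value.

The sum rule and the inequalities (\ref{floor}) and (\ref{general}) are exact under the stated assumptions. Their numerical forms rest on the published sample composition and on charm counting, and Eq.~(\ref{main}) also uses the heavy quark expansion. We have only estimated the remainder (\ref{rest}), and we have not reanalysed the data binned in impact parameter. The anomaly itself remains unexplained, but Eq.~(\ref{test}) shows where any explanation based on oscillations has to appear.

\end{document}
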